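\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Prescribed Chern scalar curvatures by the maximum principle]{Prescribed Chern scalar curvatures in negative Gauduchon degree by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of W. Yu's theorem on the convergence of a flow prescribing a nonpositive Chern scalar curvature on a compact Hermitian manifold of negative Gauduchon degree. The proof consists of two barrier comparisons. It needs no balanced metric and gives an exponential rate. We also reprove Yu's results on sign-changing curvatures, and extend solvability at the threshold from balanced surfaces to all Hermitian manifolds of negative Gauduchon degree and complex dimension at most four.
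\end{abstract}
\keywords{Chern scalar curvature; Gauduchon degree; Chern--Yamabe flow; maximum principle.}
\maketitle

\section{Introduction}

Let $(M^n,\omega)$ be a compact connected Hermitian manifold of complex dimension $n\geq2$. Its conformal class $\{\omega\}$ contains exactly one Gauduchon metric $\eta$ of volume one \cite{Gau1}. Write $s_0$ for the Chern scalar curvature of $\eta$ and $\Delta^{Ch}_\eta$ for its Chern Laplacian. The Gauduchon degree of the class is $\Gamma(\{\omega\})=\int_Ms_0\,d\mu_\eta$. The metric $e^{\frac2nu}\eta$ has Chern scalar curvature $g$ precisely when
\begin{equation}\label{eq}
-\Delta^{Ch}_\eta u+s_0=ge^{\frac2nu},
\end{equation}
and $PC(\omega)$ stands for the set of those $g\in C^\infty(M)$ for which \eqref{eq} has a smooth solution.

Angella, Calamai and Spotti \cite{ACS} solved the constant curvature problem when $\Gamma(\{\omega\})\leq0$. In negative degree, every nonzero $g\leq0$ lies in $PC(\omega)$, by work of Liu and Yao (see the account in \cite{Yu1}) and of Fusi \cite{Fus}. A parabolic approach to constant curvature was suggested in \cite{ACS}, and Lejmi and Maalaoui \cite{LM} carried it out in negative degree by a comparison argument.

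For variable $g\leq0$, Yu \cite{Yu1} considered the flow
\begin{equation}\label{flow}
\frac{\partial u}{\partial t}=\Delta^{Ch}_\eta u-s_0+ge^{\frac2nu},\qquad u(\cdot,0)=u_0,
\end{equation}
with $u_0=0$. The main theorem there, \cite[Theorem 1.1]{Yu1}, says that the flow is global, and that it converges in $C^{1,\alpha}$ along a sequence of times if $g<0$ or if $\{\omega\}$ contains a balanced metric. Its proof rests on a uniform bound for $u$, obtained by Moser iteration and a blow-up argument in $L^2$. Recently Yu \cite{Yu4} removed the two extra hypotheses and proved convergence as $t\to\infty$. That proof starts from the same uniform bound, estimates the mean and the variance of $\partial_tu$ separately, and concludes by compactness. For a related flow on balanced manifolds, convergence is proved in \cite{Yu3} using barriers, an energy functional and Simon's convergence theorem.

We prove the following statement, which contains the convergence theorems of \cite{Yu1} and \cite{Yu4}.

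\begin{theorem}\label{main}
Assume $\Gamma(\{\omega\})<0$, and let $g,u_0\in C^\infty(M)$ with $g\leq0$ and $g\not\equiv0$. Then \eqref{flow} has a unique smooth solution $u$ on $M\times[0,\infty)$, and \eqref{eq} has a unique smooth solution $u_\infty$. Moreover, there is $\delta>0$ such that, for every $\alpha\in(0,1)$,
\[
\|u(\cdot,t)-u_\infty\|_{C^{1,\alpha}(M)}\leq C_\alpha e^{-\delta t}\qquad(t\geq0).
\]
\end{theorem}

\begin{corollary}
If $\Gamma(\{\omega\})<0$, then $PC(\omega)$ contains every smooth $g\leq0$ with $g\not\equiv0$.
\end{corollary}

The idea is not to look for an upper bound on $u$ first. A lower bound alone makes $\partial_tu$ decay exponentially, even when $g$ vanishes somewhere. The upper bound, global existence and convergence then all follow by integrating in time. The proof, in Section \ref{sec3}, uses no integral estimate along the flow and no compactness argument. It does not assume that \eqref{eq} is solvable.

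\begin{remark}
Both barriers have classical sources. The lower one is the lower solution of Kazdan and Warner \cite{KW}, which Yu used along this flow in \cite[Section 2]{Yu2}. The second comes from the Poisson equation that gives the upper solutions in \cite{KW,Yu2,Yu3}, but we use it as a weight for $\partial_tu$. Comparison with a positive supersolution is a standard device for linear equations \cite{PW}. For $g<0$ a constant weight suffices, and this is how that case is treated in \cite{Yu1} once the uniform bound is known.
\end{remark}

The remaining results of \cite{Yu1} concern sign-changing functions, and they too have short proofs.

\begin{theorem}\label{sign}
Assume $\Gamma(\{\omega\})<0$, and let $g_0\in C^\infty(M)$ be nonconstant with $\max_Mg_0=0$.
\begin{enumerate}
\item There is $\lambda^*\in(0,-\min_Mg_0]$ such that $g_0+\lambda$ lies in $PC(\omega)$ for $0<\lambda<\lambda^*$, and does not for $\lambda>\lambda^*$.
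\item If $n\leq4$, then $g_0+\lambda^*\in PC(\omega)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (1) is \cite[Theorem 1.4]{Yu1}. Part (2) is \cite[Theorem 1.5]{Yu1} when $n=2$ and $\{\omega\}$ contains a balanced metric; the other cases appear to be new. We make no claim for $n\geq5$. As in \cite{Yu1} and in the work of Ding and Liu \cite{DL} on Riemann surfaces, we estimate stable solutions. The exponential test functions are those of Crandall and Rabinowitz \cite{CR}. The treatment of the first-order term by a Hardy-type inequality follows Cowan and Ghoussoub \cite{CG}; see also \cite{LYZ}.
\end{remark}

\section{Preliminaries}

Put $L=\Delta^{Ch}_\eta$. Integrals and norms are taken with respect to $\eta$, and $\bar h=\int_Mh$ is the mean of $h$. By \cite{Gau2},
\[
Lh=-d^*dh-(dh,\theta),
\]
where the Lee form $\theta$ of $\eta$ satisfies the Gauduchon condition $d^*\theta=0$. Hence $\int_M(dh,\theta)=0$ for all $h$.

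\begin{lemma}\label{poisson}
For each $h\in C^\infty(M)$, the equation $Lf=h-\bar h$ has a smooth solution, unique up to an additive constant.
\end{lemma}

\begin{proof}
We have $\int_MLf=0$ and $\int_MfLf=-\int_M|df|^2$. So the kernel of $L$ consists of the constants, and its range consists of functions of mean zero. Since $L$ is elliptic of index zero, the range contains all such functions.
\end{proof}

To remove the factor $\frac2n$, set $v=\frac2nu$, $s=\frac2ns_0$ and $k=\frac2ng$. Then $\bar s<0$, and \eqref{eq} and \eqref{flow} become
\begin{gather}
-Lv+s=ke^v,\label{E}\\
\partial_tv=Lv-s+ke^v,\qquad v(\cdot,0)=v_0:=\tfrac2nu_0.\label{F}
\end{gather}
Nothing about $s$ will be used except that it is smooth and $\bar s<0$.

From parabolic theory we need only local existence for semilinear equations \cite[Chapter 15]{Tay}: problem \eqref{F} has a smooth solution on a maximal interval $[0,T)$, and $T=\infty$ if this solution is bounded. From elliptic theory we use Schauder regularity and the estimate
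\begin{equation}\label{Lp}
\|f\|_{W^{2,p}}\leq C_p\big(\|Lf\|_{L^p}+|\bar f|\big),\qquad 1<p<\infty.
\end{equation}
This is the usual $L^p$ estimate \cite[Chapter 9]{GT}, in the form it takes when the kernel consists of the constants.

\section{Convergence of the flow and prescribed nonpositive curvatures}\label{sec3}

We begin with the weak maximum principle.

\begin{lemma}\label{mp}
Let $c\geq0$ and $w$ be smooth on $M\times[0,T)$. If $(\partial_t-L+c)w\geq0$ and $w(\cdot,0)\geq0$, then $w\geq0$.
\end{lemma}

\begin{proof}
Otherwise $w+\varepsilon t$ has a negative minimum on $M\times[0,T']$ for some $\varepsilon>0$ and $T'<T$. There $t>0$, $\partial_tw\leq-\varepsilon$, $Lw\geq0$ and $cw\leq0$, which is impossible.
\end{proof}

The next lemma shows that damping on part of $M$ forces decay on all of $M$.

\begin{lemma}\label{decay}
Let $q\in C^\infty(M)$ with $q\geq0$ and $q\not\equiv0$. There are $C,\delta>0$, independent of $T$, with the following property. If $c\geq q$ and $w$ are smooth on $M\times[0,T)$ and $(\partial_t-L+c)w=0$, then
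\[
\|w(\cdot,t)\|_{C^0}\leq Ce^{-\delta t}\|w(\cdot,0)\|_{C^0}.
\]
\end{lemma}

\begin{proof}
Solve $L\phi=q-\bar q$ with $\min\phi=1$, and put $C=\max\phi$ and $\delta=\bar q/C$. Then
\[
(-L+c)\phi=\bar q+(c\phi-q)\geq\bar q\geq\delta\phi,
\]
so $(\partial_t-L+c)(e^{-\delta t}\phi)\geq0$. Apply Lemma \ref{mp} to $\|w(\cdot,0)\|_{C^0}\,e^{-\delta t}\phi\pm w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $k\leq0$, for any two functions $v_1,v_2$ we have
\begin{equation}\label{diff}
k(e^{v_1}-e^{v_2})=-c\,(v_1-v_2),\qquad c=-k\int_0^1e^{\tau v_1+(1-\tau)v_2}\,d\tau\geq0.
\end{equation}
Let $v$ be a maximal solution of \eqref{F}, defined on $[0,T)$.

\emph{Lower bound.} Solve $L\psi=s-\bar s$. As $\bar s<0$, we may subtract a constant from $\psi$ so that $\psi\leq v_0$ and $ke^\psi\geq\bar s$. Then
\[
(\partial_t-L)(v-\psi)=ke^v-\bar s\geq k(e^v-e^\psi),
\]
and $v\geq\psi$ by \eqref{diff} and Lemma \ref{mp}.

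\emph{Convergence.} Differentiating \eqref{F} gives $(\partial_t-L-ke^v)\partial_tv=0$, and $-ke^v\geq-ke^\psi$ by the lower bound. Lemma \ref{decay} with $q=-ke^\psi$ yields
\[
|\partial_tv|\leq Ce^{-\delta t}\qquad\text{on }M\times[0,T).
\]
Integrating in time, we see that $v$ is bounded, so $T=\infty$, and that $v$ converges uniformly to some $v_\infty$ at the rate $e^{-\delta t}$. Hence $Lv=\partial_tv+s-ke^v$ converges uniformly to $s-ke^{v_\infty}$ at the same rate. By \eqref{Lp}, $v\to v_\infty$ at this rate in every $W^{2,p}$, and therefore in every $C^{1,\alpha}$. The limit solves \eqref{E} and is smooth by elliptic regularity.

\emph{Uniqueness.} By \eqref{diff}, the difference $w$ of two solutions of \eqref{F} satisfies $(\partial_t-L+c)w=0$ and $w(\cdot,0)=0$, so it vanishes by Lemma \ref{mp}. The difference $w$ of two solutions of \eqref{E} satisfies the same linear equation, with $w$ and $c\not\equiv0$ independent of $t$. It decays by Lemma \ref{decay} with $q=c$, so it vanishes as well.
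\end{proof}

\section{Prescribed sign-changing curvatures}

This section proves Theorem \ref{sign} and is not needed for Theorem \ref{main}. Let $k_\lambda=\frac2n(g_0+\lambda)$, and let $(E_\lambda)$ denote \eqref{E} with $k=k_\lambda$. Every solution satisfies
\begin{equation}\label{mass}
\int_Mk_\lambda e^v=\bar s<0.
\end{equation}

We use the method of lower and upper solutions \cite{Sat,KW}: if $v_-\leq v_+$ are smooth and
\[
-Lv_-+s\leq k_\lambda e^{v_-},\qquad -Lv_++s\geq k_\lambda e^{v_+},
\]
then $(E_\lambda)$ has a smooth solution between $v_-$ and $v_+$. This is proved by monotone iteration, which does not require $L$ to be symmetric. If $L\psi=s-\bar s$, then $\psi-C$ is a lower solution for all large $C$. Thus \emph{there is a solution below every upper solution}.

\begin{proof}[Proof of Theorem \ref{sign}(1)]
Section \ref{sec3}, with $s-1$ in place of $s$, provides $V$ with $-LV+s=k_0e^V+1$. This is an upper solution of $(E_\lambda)$ for small $\lambda>0$. Any solution of $(E_\mu)$ is an upper solution of $(E_\lambda)$ for $\lambda<\mu$. By \eqref{mass}, solvability of $(E_\lambda)$ forces $\lambda<-\min g_0$. So we may take for $\lambda^*$ the supremum of those $\lambda$ for which $(E_\lambda)$ is solvable.
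\end{proof}

\begin{lemma}\label{stable}
For $0<\lambda<\lambda^*$, equation $(E_\lambda)$ has a solution $v=v_\lambda$ such that
\begin{equation}\label{stab}
\int_Mk_\lambda e^v\varphi^2\leq\int_M\Big(|d\varphi|^2+\tfrac14|\theta|^2\varphi^2\Big)\qquad\text{for all }\varphi\in C^\infty(M).
\end{equation}
\end{lemma}

\begin{proof}
Take $\mu\in(\lambda,\lambda^*)$, a solution $V$ of $(E_\mu)$, and a solution $v\leq V$ of $(E_\lambda)$. The function $w=V-v\geq0$ satisfies $-Lw>k_\lambda e^v(e^w-1)$. This cannot hold at a zero of $w$, which would be a minimum, so $w>0$. Then $z=1-e^{-w}$ is positive, and
\[
-Lz=e^{-w}\big(-Lw+|dw|^2\big)\geq k_\lambda e^vz.
\]
Multiply by $\varphi^2/z$ and integrate. With $X=\varphi\,dz/z$ we get
\[
\int_Mk_\lambda e^v\varphi^2\leq\int_M\Big((2\,d\varphi+\varphi\theta,X)-|X|^2\Big)\leq\int_M\big|d\varphi+\tfrac12\varphi\theta\big|^2.
\]
The cross term $\frac12\int_M(d\varphi^2,\theta)$ is zero, and \eqref{stab} follows.
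\end{proof}

\begin{lemma}\label{int}
For each $0<r<\frac{4n}{n-1}$, the integral $\int_Me^{rv_\lambda}$ is bounded uniformly in $\lambda\in[\lambda^*/2,\lambda^*)$.
\end{lemma}

\begin{proof}
Write $v=v_\lambda$ and $k=k_\lambda$. All constants below are independent of $\lambda$. Fix $B$ with $B+k\geq1$ for all these $\lambda$. Taking $\varphi=\sqrt{B+k}$ in \eqref{stab} and using \eqref{mass}, we find $\int_Mk^2e^v\leq C$. On the nonempty open set $D=\{g_0>-\lambda^*/4\}$ we have $k\geq\lambda^*/(2n)$, so
\begin{equation}\label{local}
\int_De^v\leq C.
\end{equation}

Now let $\varphi=e^{pv}$ with $0<p<2$. Multiplying $(E_\lambda)$ by $\varphi^2$ and integrating gives $\int_Mke^v\varphi^2=\frac2p\int_M|d\varphi|^2+\int_Ms\varphi^2$, because the term containing $\theta$ is a multiple of $\int_M(d\varphi^2,\theta)=0$. Together with \eqref{stab}, this gives
\begin{equation}\label{rev}
\int_M|d\varphi|^2\leq\frac{C_0\,p}{2-p}\int_M\varphi^2,\qquad C_0=\max_M\big(\tfrac14|\theta|^2+|s|\big).
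\end{equation}
By the Poincar\'e inequality, $\int_M\varphi^2\leq C_1\big(\int_M|d\varphi|^2+\int_D\varphi^2\big)$. Fix $p=p_0\leq\frac12$ so small that $C_0C_1p_0/(2-p_0)\leq\frac12$. Then \eqref{rev} and \eqref{local} imply
\[
\int_Me^{2p_0v}\leq2C_1\int_De^{2p_0v}\leq2C_1\int_D(1+e^v)\leq C.
\]
This proves the lemma for $r\leq2p_0$. For any $p<2$, \eqref{rev} and the Sobolev embedding $W^{1,2}\subset L^{2n/(n-1)}$ carry the bound from $r=2p$ to $r=2p\cdot\frac n{n-1}$. Each $r<\frac{4n}{n-1}$ is reached in finitely many such steps.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sign}(2)]
Since $n\leq4$, we can choose $r$ with $n<r<\frac{4n}{n-1}$. Let $\lambda\in[\lambda^*/2,\lambda^*)$. By Lemma \ref{int}, $Lv_\lambda$ is uniformly bounded in $L^r$. By \eqref{Lp}, $v_\lambda-\bar v_\lambda$ is bounded in $W^{2,r}$, which embeds in some $C^{0,\alpha}$ because $2r>\dim_{\mathbb R}M$. The means $\bar v_\lambda$ are then bounded above by Lemma \ref{int} and below by \eqref{mass}. Schauder estimates now bound $v_\lambda$ in $C^{2,\alpha}$. Along a sequence $\lambda\uparrow\lambda^*$, the $v_\lambda$ therefore converge in $C^2$ to a solution of $(E_{\lambda^*})$, which is smooth by elliptic regularity.
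\end{proof}

\end{document}
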